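\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short blow-up analysis for the cosmic strings equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

Tarantello listed the possible limits of the energy along non-compact sequences of entire solutions of $-\Delta u=e^{au}+|x|^{2N}e^u$. We give a short, self-contained proof of her classification, in all three ranges of $a$. It uses one rescaling, the weak form of Pohozaev's identity and the isoperimetric inequality in the plane. For $a<\frac1{N+1}$ it yields more. One family of values in her list does not occur, as she conjectured, and the range of energies of radial solutions is also the range for all solutions.

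\section{Introduction}

Superimposed selfgravitating strings in the W-boson model of \cite{ao} (see also \cite{y}) correspond to classical solutions of
\begin{equation}\label{prob}
-\Delta u=e^{au}+|x|^{2N}e^u\quad\text{in }\RR^2,\qquad
\beta(u):=\frac1{2\pi}\int_{\RR^2}\left(e^{au}+|x|^{2N}e^u\right)dx<\infty .
\end{equation}
Throughout the paper
\[
N>0,\qquad n:=N+1,\qquad a>0,\qquad a\neq\frac1n,\qquad a\neq1,
\]
and $N$ need not be an integer. The behaviour of solutions at infinity was studied by Chen, Guo and Spirn \cite{cgs}. The radial problem was settled by Poliakovsky and Tarantello.

\begin{thm}[\cite{pot,pt2}]\label{radial}
The energies $\beta(u)$ of the radial solutions of \eqref{prob} fill exactly the interval
\[
\Big(\max\Big\{4n,\frac4a-4n\Big\},\frac4a\Big)\ \text{ if }a<\frac1n,\qquad
\Big(\max\Big\{\frac4a,4n-\frac4a\Big\},4n\Big)\ \text{ if }a>\frac1n .
\]
\end{thm}

To go beyond the radial case, Tarantello \cite{t} considered sequences $u_k$ of solutions with
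\begin{equation}\label{seq}
\beta_k:=\beta(u_k)\to\beta .
\end{equation}
We say that $u_k$ \emph{blows up} if $\sup_{|x|<R}u_k\to+\infty$ for some $R$, and that it \emph{vanishes} if $\sup_{|x|<R}u_k\to-\infty$ for every $R$. Up to subsequences, these are the only ways of losing compactness (Proposition~\ref{dich}). The main result of \cite{t} is the list of the possible values of $\beta$ in each case. Related work includes the minimal mass estimates of \cite{bc}, the pointwise description of blow-up profiles in \cite{bt2}, and the symmetry and uniqueness results of \cite{bt2,gjm}.

We now state the classification, assuming \eqref{seq}. Results of \cite{t} are numbered as in the arXiv version. Set
\[
b_m=\frac2a\Big(1+\sqrt{1-4am(1-an)}\Big),\qquad
d_m=2\Big(n+\sqrt{n^2+\frac{4m}{a^2}(1-an)}\Big),
\]
so that $b_0=4/a$ and $d_0=4n$.

\begin{thm}\label{A}
Let $0<a<1/n$.
\begin{enumerate}[(i)]
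\item If $u_k$ blows up, then $\beta=\beta_*:=\max\{4n,\,4/a-4n\}$.
\item If $u_k$ vanishes, then $\beta=4/a$, or $\beta=b_m$ for an integer $m$ with $2\le m\le n$. In particular $\beta=4/a$ when $N<1$.
\end{enumerate}
\end{thm}

This contains Theorems 2.3 and 2.4 of \cite{t}. The latter allows a further family of values in (ii), and the conjecture that they do not occur is Remark 2.5 there. Our proof also gives the following bound.

\begin{thm}\label{range}
Let $0<a<1/n$. Every solution of \eqref{prob} satisfies
\[
\beta_*<\beta(u)<\frac4a\qquad\text{and}\qquad \frac1{2\pi}\int_{\RR^2}|x|^{2N}e^u\,dx<4n .
\]
\end{thm}

So for $a<1/n$ the interval of Theorem~\ref{radial} is sharp without any symmetry assumption. This answers the question in \cite[Remark 2.12]{t} for these $a$. To our knowledge it is new for $a<1/(2n)$.

For $a>1/n$ two more alternatives appear. The first is
\begin{equation}\label{low}
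a>\frac2n\quad\text{and}\quad 2n\le\beta\le4n-\frac4a .
\end{equation}
The second is that there are numbers $s_1,\dots,s_m$ in the closed interval with end points $4$ and $4/a$ such that
\begin{equation}\label{split}
\sum_{j=1}^m s_j=\beta,\qquad \sum_{j=1}^m s_j^2=\frac{\beta\,(4N-(1-a)\beta)}{an-1}.
\end{equation}

\begin{thm}\label{B}
Let $1/n<a<1$.
\begin{enumerate}[(i)]
\item If $u_k$ vanishes, then $\beta=4n$.
\item If $u_k$ blows up, then one of the following holds:
\begin{enumerate}[(a)]
\item $a\le2/n$ and $\beta=4/a$;
\item $a<1/2$ and $\beta=b_m$ for an integer $m$ with $2\le m\le n$;
\item \eqref{split} holds with $\max_js_j\ge2/a$ and $2\le m\le n-\max\{0,\frac{1-2a}{2a}\}$;
\item \eqref{low} holds.
\end{enumerate}
If $N<1$, only (a) is possible. If $\beta=4n$, then $N\in\NN$ and $m=n$, in (b) when $a<1/2$ and in (c) when $a\ge1/2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
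Let $a>1$.
\begin{enumerate}[(i)]
\item If $u_k$ blows up, then $\beta=4/a$ when $a\le2/n$, and \eqref{low} holds when $a>2/n$.
\item If $u_k$ vanishes, then one of the following holds:
\begin{enumerate}[(a)]
\item $\beta=4n$, or $a\le 2/n$ and $\beta=4/a$;
\item $a>2$ and $\beta=d_m$ for an integer $m\ge1$;
\item $a>2/n$, and \eqref{split} holds with $\max_js_j\ge2$ and $2\le m\le an-\max\{0,\frac{a-2}2\}$;
\item \eqref{low} holds.
\end{enumerate}
\end{enumerate}
\end{thm}

These are Theorems 2.6, 2.7, 2.9 and 2.10 of \cite{t}. The bound $\beta\ge2n$, which is part of Theorem 2.7 there, holds in every case by \eqref{bounds}.

The proof in \cite{t} extends the local theory of \cite{bm,ls,bt} to two exponentials with degenerating coefficients, and repeats the analysis at infinity through the Kelvin transform. It also relies on the classification of solutions of Liouville's equation, and on the results of Troyanov \cite{tr} and Luo and Tian \cite{lt} about spherical cone metrics. We need neither the Kelvin transform nor any of these results for Theorems~\ref{A}--\ref{C}, for three reasons.

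First, the weak Pohozaev identity passes to the limit measures without estimates on gradients or boundary terms. It gives the mass relation at each atom and on the whole plane. Subtracting the latter from the relation for $\beta$ controls the mass lost at infinity. Second, we rescale at the \emph{first} radius that encloses a fixed small mass, so the limit never has an atom at the origin. Third, a level set inequality replaces the theory of cone metrics.

The individual tools are not new. The use of Jensen's inequality is that of Brezis and Merle \cite{bm}. The symmetrized Pohozaev identity comes from the work of Senba and Suzuki \cite{ss} and is standard for mean field equations \cite{ors,rz}. It was recently applied to singular Liouville systems in \cite{clz}. The level set argument is W.~Ding's, see \cite[Lemma 1.1]{cl1}; we only keep track of the second term of the equation in it. Selecting a scale by the mass it encloses is done in \cite{t}, with larger thresholds that depend on the case.

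Section 3 concerns a single solution, Section 4 describes the limit at an arbitrary scale, and Section 5 selects the scale. Sections 6, 7 and 8 prove the theorems. The Appendix contains two complements which are not used in those proofs.

\section{Useful facts}

We write $D_\rho(p)$ for an open disc and $D_\rho=D_\rho(0)$. For a finite positive measure $\tau$ on $\RR^2$ let $\|\tau\|=\tau(\RR^2)$, $\tau(p)=\tau(\{p\})$ and
\[
U^\tau(x)=\int\log\frac{1+|y|}{|x-y|}\,d\tau(y).
\]
Since $|x-y|\le(1+|x|)(1+|y|)$, for every $p$ we have
\begin{equation}\label{lower}
U^\tau(x)\ge\tau(p)\log^+\frac1{|x-p|}-\|\tau\|\log(1+|x|).
\end{equation}
To a solution $u$ of \eqref{prob} and a scale $r>0$ we associate
\begin{equation}\label{meas}
d\mu=\frac{r^2}{2\pi}e^{au(rx)}dx,\qquad d\nu=\frac{r^{2n}}{2\pi}|x|^{2N}e^{u(rx)}dx,\qquad \sigma=\mu+\nu,\qquad U=U^\sigma .
\end{equation}
The masses $\|\mu\|$, $\|\nu\|$ and $\|\sigma\|=\beta(u)$ do not depend on $r$. The first lemma is well known \cite{cl,cgs}.

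\begin{lemma}\label{green}
We have $u(rx)=c+U(x)$ for a constant $c$. Hence $d\mu=Ae^{aU}dx$ and $d\nu=B|x|^{2N}e^Udx$, where $2\pi A=r^2e^{ac}$ and $2\pi B=r^{2n}e^c$, so that
\begin{equation}\label{AB}
2\pi A=r^{2(1-an)}(2\pi B)^a .
\end{equation}
The constants $A$ and $B$ are bounded in terms of $a$, $N$ and an upper bound for $\beta(u)$. Moreover $\beta(u)>2\max\{n,1/a\}$.
\end{lemma}

\begin{proof}
The function $h(x)=u(rx)-U(x)$ is harmonic. By \eqref{lower} it is at most $u^+(rx)+\beta(u)\log(1+|x|)$, and $u^+\le e^{au}/a$ is integrable. Averaging over unit discs gives $h\le C+\beta(u)\log(2+|x|)$, so $h$ is constant. Now insert \eqref{lower} in the densities of $\mu$ and $\nu$. Integration over $D_1$ bounds $A$ and $B$, and integrability at infinity gives the last claim.
\end{proof}

Fix $\chi\in C_c^\infty(D_2)$ with $\chi=1$ on $D_1$.

\begin{lemma}[Pohozaev's identity]\label{poho}
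For $X\in C_c^\infty(\RR^2,\RR^2)$ let
$K_X(x,y)=\dfrac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}$. Then
\begin{equation}\label{weak}
\frac1a\int\dv X\,d\mu+\int\Big(\dv X+2N\frac{x\cdot X}{|x|^2}\Big)d\nu=\frac12\iint K_X\,d\sigma\,d\sigma .
\end{equation}
In particular,
\begin{equation}\label{glob}
\|\sigma\|^2=4\Big(\frac{\|\mu\|}a+n\|\nu\|\Big),\qquad \int\frac{x}{|x|^2}\,d\nu=0 .
\end{equation}
\end{lemma}

\begin{proof}
After integration by parts, the left side of \eqref{weak} equals
\[
-\int X\cdot\nabla U\,d\sigma=\iint X(x)\cdot\frac{x-y}{|x-y|^2}\,d\sigma(x)\,d\sigma(y).
\]
Symmetrizing in $x$ and $y$ gives \eqref{weak}. For \eqref{glob} take $X=\chi(x/\rho)x$, and then $X=\chi(x/\rho)e$ with $e$ a constant vector. Let $\rho\to\infty$ and use dominated convergence, noting that $|K_X|$ is at most the Lipschitz constant of $X$.
\end{proof}

\begin{lemma}\label{iso}
If $\Omega$ is a disc and $T=\max_{\partial\Omega}U$, then
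\begin{equation}\label{isoloc}
\frac4a\big(\mu(\Omega)-Ae^{aT}|\Omega|\big)\le\mu(\Omega)\big(\sigma(\Omega)+\nu(\Omega)\big).
\end{equation}
If $u(x)\to-\infty$ as $|x|\to\infty$, then $\|\sigma\|+\|\nu\|>4/a$.
\end{lemma}

\begin{proof}
For $t>T$ let $\Omega_t=\{x\in\Omega:U(x)>t\}$ and $F(t)=\mu(\Omega_t)$. By Sard's theorem almost every $t$ is a regular value of $U\in C^2$. For such $t$, the isoperimetric and Cauchy--Schwarz inequalities, the equation $-\Delta U=2\pi\sigma$ and the coarea formula give
\[
4\pi|\Omega_t|\le\int_{\partial\Omega_t}|\nabla U|\int_{\partial\Omega_t}\frac1{|\nabla U|}=2\pi\sigma(\Omega_t)\,\frac{-F'(t)}{Ae^{at}} .
\]
Multiply by $Ae^{at}/2\pi$ and integrate over $t>T$. Since $F$ is nonincreasing,
\[
\frac2a\int_\Omega A\big(e^{aU}-e^{aT}\big)^+dx\le\int_T^\infty\big(F+\nu(\Omega_t)\big)(-F')\,dt\le\frac12\mu(\Omega)^2+\nu(\Omega)\mu(\Omega),
\]
which implies \eqref{isoloc}. If $u\to-\infty$, the same computation applies with $\Omega=\RR^2$ and $T=-\infty$. The last inequality is then strict, because each $\Omega_t$ is bounded and so $\nu(\Omega_t)<\|\nu\|$.
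\end{proof}

\section{Local blow--up analysis}

Let $u_k$ satisfy \eqref{seq} and let $r_k>0$ be any scales. Denote by $\mu_k,\nu_k,\sigma_k,U_k,c_k,A_k,B_k$ the corresponding objects of Section 3. The theorems concern only the number $\beta$, so we pass to subsequences freely.

By \eqref{glob}, $\|\mu_k\|\to M$ and $\|\nu_k\|\to V$, where $M+V=\beta$ and $\beta^2=4(M/a+nV)$. Equivalently,
\begin{equation}\label{MV}
\beta(4-a\beta)=4(1-an)V,\qquad a\beta(\beta-4n)=4(1-an)M .
\end{equation}
Together with Lemma~\ref{green} this gives
\begin{equation}\label{bounds}
\beta\ge2\max\{n,1/a\},\qquad 4\min\{n,1/a\}\le\beta\le4\max\{n,1/a\}.
\end{equation}
The first inequality selects the larger root in \eqref{MV}, so that
\begin{equation}\label{roots}
V=4m\ \Longrightarrow\ \beta=b_m,\qquad M=4m/a\ \Longrightarrow\ \beta=d_m .
\end{equation}

From now on $\mu,\nu,\sigma$ denote the limits of $\mu_k,\nu_k,\sigma_k$, tested against continuous functions that vanish at infinity. We let $A=\lim A_k$, $B=\lim B_k$, $U=U^\sigma$ and
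\[
s=\|\sigma\|,\qquad S=\{p:\sigma(p)>0\},\qquad n(0)=n,\qquad n(p)=1\ \text{ for }p\ne0 .
\]

\begin{lemma}\label{limit}
The set $S$ is finite, $U_k\to U$ locally uniformly in $\RR^2\setminus S$, and
\[
\mu=Ae^{aU}dx+\sum_{p\in S}\mu(p)\delta_p,\qquad \nu=B|x|^{2N}e^Udx+\sum_{p\in S}\nu(p)\delta_p .
\]
Moreover:
\begin{enumerate}[(i)]
\item if $\mu(p)>0$ then $\sigma(p)\ge2/a$, and if $\nu(p)>0$ then $\sigma(p)\ge2$;
\item if $A>0$, then $s>2/a$ and $\sigma(p)<2/a$ for all $p$;
\item if $B>0$, then $s>2n$ and $\sigma(p)<2n(p)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $|x-y|$ by $\max\{|x-y|,\delta\}$ in the definition of the potentials. The new kernel is Lipschitz in $x$, uniformly in $y$, and it is continuous in $y$ and tends to $0$ as $y\to\infty$. So the truncated potentials converge locally uniformly. The error $\int\log^+\frac{\delta}{|x-y|}\,d\sigma_k(y)$ is $O(\delta^2)$ in $L^1$. Hence $U_k\to U$ in $L^1_{\rm loc}$, and the convergence is locally uniform wherever the densities of $\sigma_k$ are bounded in $L^2$.

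Suppose that $b>0$ and $b\,\sigma(p)<2$. Choose $D=D_{2\rho}(p)$ and $\theta<2$ with $b\,\sigma_k(D)\le\theta$ for large $k$. For $x\in D_\rho(p)$, Jensen's inequality gives
\[
e^{bU_k(x)}\le C\exp\Big(b\int_D\log\frac1{|x-y|}\,d\sigma_k(y)\Big)\le C\int_D|x-y|^{-b\sigma_k(D)}\,\frac{d\sigma_k(y)}{\sigma_k(D)} .
\]
Thus $e^{bU_k}$ is bounded in $L^1(D_\rho(p))$.

If $\sigma(p)<2/a$, take $b$ slightly larger than $a$. Then $e^{aU_k}$ is uniformly integrable near $p$, so $\mu=Ae^{aU}dx$ there. In the same way $\nu=B|x|^{2N}e^Udx$ near $p$ if $\sigma(p)<2$. Only finitely many points violate these conditions, which proves the decomposition, (i) and the finiteness of $S$. If $p\notin S$, then $b$ is arbitrary and the densities are bounded in $L^2$ near $p$.

Finally, (ii) and (iii) follow from \eqref{lower}, since $Ae^{aU}$ and $B|x|^{2N}e^U$ are integrable at infinity and near $p$.
\end{proof}

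\begin{lemma}\label{mass}
For every $p\in S$,
\begin{equation}\label{loc}
\sigma(p)^2=4\Big(\frac{\mu(p)}a+n(p)\nu(p)\Big),\qquad\text{and also}\qquad s^2=4\Big(\frac{\|\mu\|}a+n\|\nu\|\Big).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item either $s=\beta$, and then $\|\mu\|=M$ and $\|\nu\|=V$, or $s<\beta$ and $s+\beta\le4\max\{n,1/a\}$;
\item if $0\notin S$, then $\nu$ is not a positive multiple of a Dirac mass.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in S\cup\{0\}$ and $X=\chi\big(\frac{x-p}\rho\big)(x-p)$. Choose $\rho$ so that the annulus $\rho\le|x-p|\le2\rho$ misses $S$, and $2\rho<|p|$ if $p\neq0$. The integrands on the left of \eqref{weak} are continuous with compact support. Put $K_X(x,x)=\chi\big(\frac{x-p}\rho\big)$. Then $K_X$ is bounded, tends to $0$ at infinity in $\RR^4$, and is continuous except at points $(x,x)$ with $x$ in the annulus. These points form a $\sigma\otimes\sigma$-null set, because the annulus contains no atom. Hence \eqref{weak} holds for the limit measures and this $X$.

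All the integrands are bounded independently of $\rho$. As $\rho\to0$, the functions $\dv X$, $x\cdot X/|x|^2$ and $K_X$ tend to zero except at $p$, respectively $(p,p)$. There they equal $2$, $1$ and $1$, except that $x\cdot X/|x|^2$ vanishes at $p$ if $p\ne0$. This gives the first identity in \eqref{loc}. The second follows by taking $p=0$ and $\rho\to\infty$.

Since $\|\mu\|\le M$ and $\|\nu\|\le V$, we get
\[
\beta^2-s^2=4\Big(\frac{M-\|\mu\|}a+n(V-\|\nu\|)\Big)\le4\max\{n,1/a\}\,(\beta-s),
\]
which proves (i). If $0\notin S$, the densities of $\nu_k$ are uniformly bounded near $0$. The function $x/|x|^2$ is locally integrable and vanishes at infinity, so \eqref{glob} gives $\int x|x|^{-2}d\nu=0$. This excludes $\nu=\nu(p)\delta_p$ with $p\ne0$ and $\nu(p)>0$.
\end{proof}

We shall use the following reading of \eqref{loc} without further mention. For $p\in S$, the mass $\sigma(p)$ is a weighted mean of $4/a$ and $4n(p)$. It equals $4n(p)$ exactly when $\mu(p)=0$, and $4/a$ exactly when $\nu(p)=0$. Likewise, if $s>0$, then $s$ is a weighted mean of $4/a$ and $4n$, with weights $\|\mu\|/s$ and $\|\nu\|/s$.

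\section{Preliminary results}

For a measurable set $E$, H\"older's inequality gives
\begin{align}
\int_Ee^{au_k}&\le C\Big(\int_E|x|^{-\frac{2Na}{1-a}}\Big)^{1-a}&&\text{if }a<1,\label{h1}\\
\int_E|x|^{2N}e^{u_k}&\le C\Big(\int_E|x|^{\frac{2Na}{a-1}}\Big)^{1-1/a}&&\text{if }a>1.\label{h2}
\end{align}
The weight in \eqref{h1} is integrable at the origin if $a<1/n$, and at infinity if $a>1/n$.

\begin{lemma}\label{fixed}
If $u_k$ blows up and $r_k\to r\in(0,\infty)$, then $S\ne\emptyset$ and $A=B=0$.
\end{lemma}

\begin{proof}
We have $u_k(r_kx)=c_k+U_k(x)$, and $c_k$ is bounded above because $B_k$ is. So $S\neq\emptyset$ by Lemma~\ref{limit}. By \eqref{AB}, $A$ and $B$ are both zero or both positive. In the second case, a point $p\in S$ has $\sigma(p)<2/a$, hence $\mu(p)=0$ and $\sigma(p)=4n(p)$. This contradicts Lemma~\ref{limit}(iii).
\end{proof}

Define the \emph{first scale} $r_k$ by
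\[
\frac1{2\pi}\int_{|x|<r_k}\left(e^{au_k}+|x|^{2N}e^{u_k}\right)dx=\varepsilon:=\min\{1,1/a\}.
\]

\begin{lemma}\label{first}
At the first scale, $s>0$ and $0\notin S$. If $u_k$ vanishes, then $B=0$ when $a<1/n$, and $A=0$ when $a>1/n$. If $u_k$ blows up and $a>1/n$, then $B=0$.
\end{lemma}

\begin{proof}
We have $\sigma(D_1)\le\varepsilon\le\sigma(\overline{D_1})$, while every atom has mass at least $2\varepsilon$. This proves the first claim. If $u_k$ vanishes, then $r_k\to\infty$, and we use \eqref{AB} and the boundedness of $A_k$ and $B_k$. If $u_k$ blows up, there is an atom at scale $1$ by Lemma~\ref{fixed}, so $r_k$ is bounded and we may assume $r_k\to r$. Then $B=0$, by Lemma~\ref{fixed} if $r>0$, and by \eqref{AB} if $r=0$ and $a>1/n$.
\end{proof}

\begin{lemma}\label{big}
Let $a>1/n$, and consider any scale at which $s>0$.
\begin{enumerate}[(i)]
\item If $s<\beta$, then \eqref{low} holds.
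\item Suppose $s=\beta$, $A=B=0$ and $0\notin S$. Then the masses $s_1,\dots,s_m$ of the atoms satisfy \eqref{split}. If $m=1$, then $\beta=4/a$ and $a\le2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $4/a\le s<\beta$, $s+\beta\le4n$ and $\beta\ge2n$.

(ii) Summing \eqref{loc} over $S$ gives $\sum s_j^2=4(M/a+V)=\beta^2-4NV$. Inserting $V$ from \eqref{MV} gives \eqref{split}. If $m=1$, then $V=0$ by Lemma~\ref{mass}(ii). So $\beta=4/a$, and $a\le 2/n$ because $\beta\ge2n$.
\end{proof}

\section{The case $0<a<\frac1{N+1}$}

We combine Lemma~\ref{iso} with the following elementary identity:
\begin{equation}\label{alg}
t>0,\quad t^2=4\Big(\frac{t-w}a+\ell w\Big)\qquad\Longrightarrow\qquad t+w-\frac4a=\frac wt\Big(t+4\ell-\frac4a\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{range}]
We first check that $u\to-\infty$ at infinity. Apply Lemma~\ref{limit} to $u_k=u$ and any $r_k\to\infty$. The limit is $\sigma=\beta(u)\delta_0$ with $\beta(u)>2/a$, so $A=0$. Therefore
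\[
r_k^2\max_{|x|=r_k}e^{au}=2\pi A_k\max_{|x|=1}e^{aU_k}\to0 .
\]

For this constant sequence, $\beta=\beta(u)$, and $M,V>0$ are the masses of the two measures in \eqref{meas}. So $4n<\beta<4/a$ by \eqref{MV}. Lemma~\ref{iso} gives $\beta+V>4/a$, and \eqref{alg} with $(t,w,\ell)=(\beta,V,n)$ turns this into $\beta>4/a-4n$. Finally, \eqref{MV} can be rewritten as
\begin{equation}\label{fact}
4(1-an)(4n-V)=a\,(\beta-4n)\Big(\beta+4n-\frac4a\Big),
\end{equation}
so $V<4n$.
\end{proof}

For a general sequence, Theorem~\ref{range} and \eqref{fact} show that
\begin{equation}\label{V}
V\le4n,\qquad\text{with equality only if }\beta=\beta_* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
(i) Take $r_k=1$. By Lemma~\ref{fixed}, $s>0$ and $A=0$. By \eqref{h1}, $\mu$ has no atoms. So $\mu=0$ and $4n=s=\|\nu\|\le V$. Now \eqref{V} gives $\beta=\beta_*$.

(ii) Take the first scale, so that $s>0$, $0\notin S$ and $B=0$. By \eqref{roots} and \eqref{V}, it suffices to prove that $V=4m$ for an integer $m\neq1$.

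If $\mu=0$, then $\nu$ consists of $m$ atoms of mass $4$, and $4m=s=4n$. So $m=n>1$, and $V=4m$ by \eqref{V}.

Let $\mu\ne0$. Then $s\ge2/a$ by Lemma~\ref{limit}(i) and (ii), so $s=\beta$ and $\|\nu\|=V$ by Lemma~\ref{mass}(i). If $\mu$ has no atoms, then $\nu$ again consists of $m\ge0$ atoms of mass $4$. So $V=4m$, and $m\ne1$ by Lemma~\ref{mass}(ii).

It remains to treat the case where $\mu(p)>0$ for some $p$. We show that $V=0$. We have $\sigma(p)\ge2/a$, so $A=0$. Apply \eqref{isoloc} to $u_k$ on a disc $\Omega$ centred at $p$ whose closure contains no other atom. Since $U_k$ is bounded on $\partial\Omega$ and $A_k\to0$, the limit reads
\[
\sigma(p)+\nu(p)\ge\frac4a .
\]
Suppose that $V>0$. Then $\sigma(p)\le\beta<4/a$ by \eqref{MV}, so $\nu(p)>0$. Now \eqref{alg} with $(t,w,\ell)=(\sigma(p),\nu(p),1)$ gives $\sigma(p)\ge4/a-4$. By Lemma~\ref{mass}(ii) there is a second atom, and its mass is at least $4$. Thus $\beta\ge4/a$, a contradiction.
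\end{proof}

\begin{rem}
When $A>0$ in part (ii), the function $v=U+\frac1a\log(2\pi A)$ solves $-\Delta v=e^{av}+8\pi\sum_{p\in S}\delta_p$. This is the profile with conical singularities found in \cite{t}. We never have to decide when this equation is solvable.
\end{rem}

\section{The case $\frac1{N+1}<a<1$}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) By \eqref{h1}, $\int_{|x|>R}e^{au_k}\le CR^{2(1-an)}$, while the integral over $D_R$ tends to $0$. Letting $R\to\infty$ gives $M=0$, so $\beta=4n$.

(ii) Take the first scale, so that $s>0$, $0\notin S$ and $B=0$. If $s<\beta$, then (d) holds by Lemma~\ref{big}. Let $s=\beta$ and $m=\#S$. Every atom has mass at least $4$, so $4m\le\beta\le4n$.

Suppose that every atom has mass less than $2/a$. Then $\mu$ has no atoms, so $V=4m$ and $\beta=b_m$, and $m\ne1$ by Lemma~\ref{mass}(ii). If $m=0$ we get (a), because $\beta\ge2n$. If $m\ge2$, then $4<2/a$ and we get (b).

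Suppose that some atom has mass at least $2/a$. Then $A=0$ and Lemma~\ref{big}(ii) applies. If $m=1$ we get (a). If $m\ge2$, the bounds $m\le n$ and $2/a+4(m-1)\le\beta\le4n$ give (c).

If $N<1$, then $n<2$ and $a<2/n$, which excludes (b), (c) and (d). If $\beta=4n$, then \eqref{low} fails and $M=0$. So $\sigma$ consists of $m=n$ atoms of mass $4$. We are in the first of the two cases above if $a<1/2$, and in the second if $a\ge1/2$.
\end{proof}

\section{The case $a>1$}

\begin{proof}[Proof of Theorem~\ref{C}]
(i) Take $r_k=1$. By Lemma~\ref{fixed} and \eqref{h2}, $s>0$ and $\nu=0$, so $s=4/a$. If $s=\beta$, then $a\le2/n$ because $\beta\ge2n$. If $s<\beta$, then \eqref{low} holds by Lemma~\ref{big}.

(ii) Take the first scale, so that $s>0$, $0\notin S$ and $A=0$. If $s<\beta$, then (d) holds. Let $s=\beta$ and $m=\#S$.

Suppose that every atom has mass less than $2$. Then $\nu$ has no atoms, every atom has mass $4/a$, and $M=4m/a$. So $\beta=d_m$. If $m=0$ we get (a). If $m\ge1$, then $4/a<2$ and we get (b).

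Suppose that some atom has mass at least $2$. Then $B=0$ and Lemma~\ref{big}(ii) applies. If $m=1$ we get (a). Let $m\ge2$. Every atom has mass at least $4/a$, so $\beta>4/a$ and $V>0$. Hence some atom has mass greater than $4/a$, and $4m/a<\beta\le4n$. This gives $m<an$ and $a>2/n$. Together with $2+4(m-1)/a\le4n$, it proves (c).
\end{proof}

\section{Appendix}

The same lemmas recover two auxiliary statements of \cite{t}. The first is Proposition 2.2 there, for $N>0$.

\begin{prop}\label{dich}
Assume \eqref{seq}. Suppose that, for some $R>0$, either $\sup_{|x|<R}u_k$ or $\sup_{|x|\ge R}(u_k+\beta_k\log|x|)$ tends to $+\infty$. Then a subsequence blows up or vanishes.
\end{prop}

\begin{proof}
Take $r_k=1$. If $S\ne\emptyset$, there is blow-up. If $S=\emptyset$ and $B=0$, there is vanishing. Otherwise $A,B>0$ and $u_k$ converges locally uniformly. Then $s>2\max\{n,1/a\}$, so $s=\beta$ by Lemma~\ref{mass}(i).

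Let $\hat\sigma_k$ be the image of $\sigma_k$ under $x\mapsto x/|x|^2$. By Lemma~\ref{green},
\[
\hat u_k(x):=u_k\Big(\frac{x}{|x|^2}\Big)-\beta_k\log|x|=u_k(0)+\int\log\frac1{|x-y|}\,d\hat\sigma_k(y),
\]
and $2\pi\hat\sigma_k$ has density $|x|^{a\beta_k-4}e^{a\hat u_k}+|x|^{\beta_k-2n-2}e^{\hat u_k}$. Since $s=\beta$, the mass of $\hat\sigma_k$ in small discs about $0$ is uniformly small. By Jensen's inequality, as in Lemma~\ref{limit}, any given power of $e^{\hat u_k}$ is bounded in $L^1$ near $0$. Both exponents of $|x|$ have limits greater than $-2$, so the density is bounded in $L^q$ near $0$ for some $q>1$. Hence $\hat u_k$ is bounded above near $0$. Both suprema are then bounded, contrary to the hypothesis.
\end{proof}

The second statement describes the blow-up set. It is Theorem 2.14 of \cite{t}, with the non-strict bound on $m$ that is established in Corollary 5.7 there.

\begin{prop}
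Let $u_k$ satisfy \eqref{seq} and blow up. Take $r_k=1$, so that $S$ is the blow-up set of the subsequence, and let $m=\#(S\setminus\{0\})$. If $a>1$, then $S$ is a single point. If $a<1$ and $m\ge1$, then either $0\in S$, $m\le n-2/a$ and $\beta=2(n+m)$, or $0\notin S$, $m=n$ and $S$ is the set of $n$-th roots of a nonzero complex number.
\end{prop}

\begin{proof}
We have $A=B=0$. If $a>1$, then $\nu=0$, so $s$ and the mass of each atom equal $4/a$.

Let $a<1$. By \eqref{h1}, $\sigma(p)=\nu(p)=4$ for $p\in S\setminus\{0\}$. So $s-\sigma(0)=4m$, and $s^2-\sigma(0)^2=16nm$ by \eqref{loc}. Hence $\sigma(0)=2(n-m)$ and $s=2(n+m)$. If $0\in S$, then $\sigma(0)<4n$ forces $4/a\le\sigma(0)$. So $m\le n-2/a$, and $s=\beta$ by Lemma~\ref{mass}(i).

If $0\notin S$, then $m=n$. Pass to the limit in \eqref{weak} as in Lemma~\ref{mass}, with $X=\chi\big(\frac{x-p}\rho\big)e$, $p\in S$ and $\rho$ small. In complex notation this gives $N/p=2\sum_{q\in S\setminus\{p\}}1/(p-q)$. We finish with the argument of Tauraso and Pagano reported in \cite{t}. For $P(z)=\prod_{p\in S}(z-p)$, the polynomial $zP''-NP'$ has degree less than $n$ and vanishes on $S$. So it is zero, and $P'=nz^N$.
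\end{proof}

\end{document}
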